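\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cd}{cd}

\title{Tilting and the Galois cohomology of valued fields}
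\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the mod $p$ Galois cohomology $H^n(K,\mu_p^{\otimes n})$ of every henselian rank one valued field $K$ of mixed characteristic in terms of logarithmic differential forms. We attach to $K$ a field of characteristic $p$, and prove that it determines the cohomological dimension of $K$. This extends the theorems of Bloch--Kato and Kato on discrete valuations, with no hypothesis on the defect and no perfectoid base.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$, and let $K$ be a henselian valued field of characteristic zero and rank one, whose residue field $k$ has characteristic $p$. When the valuation is discrete, the mod $p$ Galois cohomology of $K$ is governed by differential forms. Bloch and Kato \cite{BK86} filter the group
$$k_n(K):=K^M_n(K)/p\cong H^n(K,\mu_p^{\otimes n})$$
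by the principal units, and express the graded pieces through the de Rham complex of $k$ and its Cartier operator. Kato \cite{Kat82} proves that $\cd_p(K)=\dim_p(k)+1$. Here the \emph{$p$-dimension} $\dim_p(f)$ of a field $f$ of characteristic $p$ is the least $s$ such that $\Omega^{s+1}_f=0$ and such that
$$H^{s+1}_p(f'):=\operatorname{coker}\big(1-C^{-1}:\Omega^s_{f'}\longrightarrow\Omega^s_{f'}/d\Omega^{s-1}_{f'}\big)$$
vanishes for all finite extensions $f'$ of $f$.

Local uniformisation would reduce the study of non-discrete valuations to that of regular rings, but it is an open problem. Without it, Bouis \cite{Bou23} shows that valuation rings over a perfectoid base satisfy the Cartier isomorphism, and identifies their syntomic cohomology of weight $n$ with Galois cohomology in degrees less than $n$ (see also \cite{BM23}). This identification fails in degree $n$ \cite[Remark~4.13]{Bou23}. In that degree, Izquierdo, Lucchini Arteche and Manzano Flores \cite{ILM26} compute the graded pieces of the Bloch--Kato filtration for a dense value group $\Gamma$. They deduce the inequality
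\begin{equation}\label{eq:ILM}
\cd_p(K)\geq\dim_{\F_p}(\Gamma/p\Gamma)+\dim_p(k),
\end{equation}
and show that it is an equality for maximally complete fields. In general, however, the graded pieces miss most of the cohomology. There are fields of arbitrary cohomological dimension with $\Gamma$ divisible and $k$ algebraically closed (Example~\ref{ex:immediate}).

In this article we determine both $k_n(K)$ and $\cd_p(K)$ for all $K$. We replace the graded pieces by quotients along intervals, and the forms of the residue field by the logarithmic forms of the valuation ring $\OO_K$. Normalise the valuation by $v(p)=1$, and put
$$\m_\gamma=\{x\in K: v(x)>\gamma\},\qquad e=\frac{p}{p-1}.$$
For $\gamma\geq0$ and $n\geq1$, let $U^\gamma\subseteq k_n(K)$ be generated by the symbols $\{1+x,b_1,\dots,b_{n-1}\}$ with $x\in\m_\gamma$. Hensel's lemma gives $U^e=0$.

\begin{definition}[Logarithmic forms]\label{def:forms}
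For real numbers $\alpha<\beta\leq\alpha+1$, let $\omega^n_K(\alpha,\beta)$ be the quotient of $(\m_\alpha/\m_\beta)\otimes_\Z\bigwedge^n_\Z K^\times$ by the relations
$$(x+y)\dlog(x+y)\wedge\eta=x\dlog x\wedge\eta+y\dlog y\wedge\eta\qquad\big(x,y\in\m_\alpha,\ \eta\in\textstyle\bigwedge^{n-1}K^\times\big).$$
Here $x\dlog b_1\wedge\dots\wedge\dlog b_n$ stands for $x\otimes b_1\wedge\dots\wedge b_n$, and $0\dlog0=0$.
\end{definition}

These groups carry a differential $d$ and an inverse Cartier map $C^{-1}$ (subsection~\ref{sub:defs}).

\begin{theoremintro}[Bloch--Kato theorem for valued fields, see Theorem~\ref{thm:BK}]\label{thmA}
Let $K$ be a henselian, non-discrete, rank one valued field of mixed characteristic $(0,p)$, and let $n\geq1$.
\begin{enumerate}
\item For $\alpha<0\leq\gamma\leq1+p\alpha$, the following sequence is exact:
$$0\longrightarrow k_n(K)/U^\gamma\xrightarrow{\ \dlog\ }\omega^n_K(\alpha,\gamma)\xrightarrow{\ 1-C^{-1}\ }\omega^n_K(p\alpha,\gamma)/d\omega^{n-1}_K(p\alpha,\gamma).$$
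\item For $0<\gamma<e$ and $\gamma<\delta\leq\min(2\gamma,\gamma+1)$, the rule $x\dlog b\mapsto\{1+x,b\}$ defines a surjection
$$\rho:\omega^{n-1}_K(\gamma,\delta)\longrightarrow U^\gamma/U^\delta.$$
Its kernel is generated by the exact forms and the forms $((1+y)^p-1)\dlog b$ with $y\in\m_{\gamma/p}$.
\end{enumerate}
\end{theoremintro}

For odd $p$ one can take $\gamma=3/4$ and $\delta=e$, so that $H^n(K,\mu_p^{\otimes n})$ is an extension of two explicit groups of forms. For $p=2$, three groups suffice. The theorem applies in particular to the completed residue fields of $p$-adic analytic spaces, with no choice of a model.

To state our result on dimensions, fix a non-principal ultrafilter on $\mathbb N$, and write $R^*$ for the ultrapower of a ring $R$.

\begin{definition}[Ultratilt]\label{def:tilt}
Let $K$ be a non-discrete rank one valued field, and $\varpi$ a nonzero non-unit of $\OO_K$. The \emph{ultratilt} $K^{u\flat}$ of $K$ is the fraction field of the reduced quotient of $(\OO_K/\varpi)^*$.
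\end{definition}

This field does not depend on $\varpi$ (Lemma~\ref{lem:st}). It has characteristic $p$, and is imperfect in general.

\begin{theoremintro}[Cohomological dimension, see Theorem~\ref{thm:cd}]\label{thmB}
For $K$ as in Theorem~\ref{thmA},
$$\cd_p(K)=\dim_p(K^{u\flat}).$$
In particular $r\leq\cd_p(K)\leq r+1$, where $r\in\mathbb N\cup\{\infty\}$ is the supremum of the integers $n$ such that $\omega^n_K(0,1)\neq0$.
\end{theoremintro}

Together with Kato's theorem, this determines $\cd_p$ for henselian valued fields of mixed characteristic and any rank (Remark~\ref{rem:rank}). It also shows that $\cd_p(K)$ depends only on the ring $\OO_K/\varpi$, however small $v(\varpi)$ is. This leads to the following comparison between the two characteristics.

\begin{theoremintro}[see Theorem~\ref{thm:tilt}]\label{thmC}
Let $K$ be as in Theorem~\ref{thmA}, and $F$ a complete, non-discrete, rank one valued field of characteristic $p$. If $\OO_K/\varpi\cong\OO_F/\varpi'$ for some nonzero non-units $\varpi$ and $\varpi'$, then $\cd_p(K)=\dim_p(F)$.
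\end{theoremintro}

For a perfectoid field and its tilt, this follows from the tilting equivalence \cite{Sch12}. Such fields $F$ are also constructed in \cite[Theorem~3.14]{Bou23} for finitely generated rank one extensions of a perfectoid field. In that case the Galois groups of $K$ and $F$ are in general not isomorphic, since $\cd_p(F)\leq1$.

The proofs compare $K$ with a spherically complete field $K^\st$, extracted from $K^*$, whose residue field is $K^{u\flat}$. A class which has no leading term over $K$ acquires one over $K^\st$, and identities which involve only strict inequalities descend from $K^\st$ to $K$. The decomposition of an ultrapower into three valuations goes back to Ax and Kochen, and the maximality of its middle part is used by Anscombe--Kuhlmann \cite{AK16}. The idea of finding the tilt in an ultrapower is due, for perfectoid fields, to Jahnke--Kartas \cite{JK25}. Our computations with symbols follow \cite{BK86,Kat82}. For spherically complete fields they overlap with \cite{ILM26}, and we give the proofs in the form that we need. Differential forms on general valuation rings are studied in \cite{GR03}, and are compared with Galois cohomology with coefficients in the completed algebraic closure in \cite{He25}.

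We do not prove local uniformisation, and our method does not give it. We also treat only coefficients modulo $p$, and only the filtration defined by strict inequalities.

\subsection*{Outline.}

Section~\ref{sec:ultra} introduces the field $K^\st$. Section~\ref{sec:forms} computes its logarithmic forms and relates their rank to Milnor $K$-theory. Theorem~\ref{thmA} is proved in Section~\ref{sec:BK}, and Theorems~\ref{thmB} and~\ref{thmC} in Section~\ref{sec:cd}.

\subsection*{Notation.}

Unless stated otherwise, valuations are real valued. A valued field is \emph{dense} if its value group is dense in $\R$. It is \emph{spherically complete} if every chain of closed balls has nonempty intersection. Every valued field has a spherically complete immediate extension, and such fields are henselian.

For $b=(b_1,\dots,b_n)$ we write $\{b\}$ for the symbol and $\dlog b$ for $\dlog b_1\wedge\dots\wedge\dlog b_n$. Given $t_1,\dots,t_r$, the letter $I$ denotes an element of $\{0,\dots,p-1\}^r$, with monomial $t^I$. The letter $J$ denotes a subset of $\{1,\dots,r\}$, with subtuple $t_J$. We write $\zeta$ for a primitive $p$-th root of unity, and $\lambda=\zeta-1$. Thus $v(\lambda^p)=e$ and $p\lambda^{1-p}\equiv-1$ modulo $\lambda$.

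We use two theorems on Milnor $K$-theory. For a field $F$ of characteristic zero, $k_n(F)\cong H^n(F,\mu_p^{\otimes n})$ \cite{Voe11}. For a field $f$ of characteristic $p$, the map $\dlog$ identifies $k_n(f)$ with the kernel $\nu^n(f)$ of $1-C^{-1}:\Omega^n_f\to\Omega^n_f/d\Omega^{n-1}_f$. This is the Bloch--Gabber--Kato theorem \cite[Theorem~2.1]{BK86}. The cokernel $H^{n+1}_p(f)$ is the Galois cohomology group $H^1(f,\nu^n)$. The \emph{$p$-rank} of $f$ is $\dim_f\Omega^1_f$.

\section{Ultrapowers of valued fields}\label{sec:ultra}

In this section we construct the field $K^\st$ and prove its two basic properties. It is spherically complete, and strict inequalities which can be solved in $K^\st$ can be solved in $K$.

Let $(K_i)_{i\in\mathbb N}$ be a sequence of dense valued fields. For $x=(x_i)$ in their ultraproduct, let $v(x)\in\R\cup\{\pm\infty\}$ be the limit of $v(x_i)$ along the ultrafilter. The subsets $\{v\geq0\}$ and $\{v>-\infty\}$ are valuation rings which contain the ultraproduct of the $\OO_{K_i}$. They are therefore henselian if the $K_i$ are. The residue field of $\{v>-\infty\}$ is denoted by $\st(K_i)$, and $v$ induces a real valuation on it. For the constant sequence $K_i=K$ we write $K^\st$. It is a valued extension of $K$.

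We use {\L}o\'s's theorem and the countable saturation of ultraproducts. ``Almost all'' refers to the ultrafilter.

\begin{lemma}\label{lem:st}
The field $\st(K_i)$ is spherically complete, with value group $\R$. The residue field of $K^\st$ is $K^{u\flat}$.
\end{lemma}

\begin{proof}
The value group is $\R$ by density. A chain of closed balls has a cofinal sequence $\{v(x-a_m)\geq\gamma_m\}$. Lift the $a_m$ to the ultraproduct. The countably many internal conditions $v(x_i-a_{m,i})\geq\gamma_m-1/l$, for $m,l\geq1$, are finitely satisfiable. They have a common solution by saturation, and its image lies in all the balls.

The radical of $\varpi$ in the valuation ring $\OO_K^*$ is the prime ideal $\{v>0\}$. The localisation at this ideal is $\{v\geq0\}$, which proves the second statement.
\end{proof}

\begin{lemma}[Descent of strict inequalities]\label{lem:transfer}
Let $K$ be a henselian dense valued field of characteristic zero. Consider a finite system of conditions $f(x)=0$ and $v(g(x))>\gamma_g$, where the $f$ and $g$ are polynomials over $K$ and $\gamma_g\in\R$. If it has a solution in $K^\st$, then it has a solution in $K$.
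\end{lemma}

\begin{proof}
The valuation ring $\{v>-\infty\}$ of $K^*$ is henselian, contains $K$, and has residue characteristic zero. A maximal subfield of it containing $K$ therefore maps isomorphically onto the residue field. This gives a $K$-embedding $K^\st\to K^*$ which preserves $v$. Let $(x_i)$ be the image of a solution. Since the inequalities are strict, $x_i$ is a solution for almost all $i$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $K$ be a henselian dense valued field. If $K'/K$ is finite, then so is $K'^{u\flat}/K^{u\flat}$. Conversely, every finite extension of $K^{u\flat}$ is the residue field of $\st(K_i)$ for some finite extensions $K_i/K$ of bounded degree.
\end{lemma}

\begin{proof}
The finite extensions of $K^*$ of degree $m$ are the ultraproducts of extensions of $K$ of degree $m$, and their residue degree over $\{v\geq0\}$ is at most $m$. Conversely, a finite extension of the residue field is realised by successively adjoining roots of monic lifts of minimal polynomials.
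\end{proof}

Spherical completeness will always be used through the next lemma.

\begin{lemma}[Best approximation]\label{lem:approx}
Let $G$ be an abelian group with a decreasing family of subgroups $(G_\eps)_{\eps\in\R}$, such that every chain of cosets of these subgroups has nonempty intersection. Let $H$ be an abelian group with a function $w:H\to\R\cup\{\infty\}$ such that $w^{-1}(\infty)=\{0\}$ and $w(h-h')\geq\min(w(h),w(h'))$. Let $\varphi:G\to H$ be a homomorphism with $w(\varphi(G_\eps))\geq\eps$. Then every nonzero class in $H/\varphi(G)$ has a representative $h$ such that $w(h-\varphi(g))=w(h)$ for all $g\in G_{w(h)}$.
\end{lemma}

\begin{proof}
Let $h_0$ represent the class. Consider the pairs $(\eps,g+G_\eps)$ with $\eps=w(h_0-\varphi(g))$, ordered by increasing $\eps$ and decreasing cosets. Given a chain, any $g$ in the intersection of its cosets defines an upper bound. By Zorn's lemma there is a maximal pair, and we take $h=h_0-\varphi(g)$.
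\end{proof}

\section{Logarithmic forms}\label{sec:forms}

In this section we compute the groups $\omega^n(\alpha,\beta)$ for spherically complete fields. We then show that the $p$-rank of $K^{u\flat}$ is detected by symbols in $K$ (Proposition~\ref{prop:rank}). All valued fields in this section and the next have mixed characteristic $(0,p)$.

\subsection{Definitions}\label{sub:defs}

Let $\Omega^1_{\log}$ be the quotient of $\OO_K\otimes_\Z K^\times$ by the relations of Definition~\ref{def:forms} for $x,y\in\OO_K$, and let $\Omega^n_{\log}$ be its $n$-th exterior power. These are the usual logarithmic differential forms of $\OO_K$. The relation attached to $(cx,cy)$ is $c$ times the relation attached to $(x,y)$, so
$$\omega^n_K(\alpha,\beta)=\Omega^n_{\log}\otimes_{\OO_K}\m_\alpha/\m_\beta.$$
This group is killed by $p$. The formula
$$d(x\dlog b)=x\dlog x\wedge\dlog b$$
respects the defining relations, and makes $\omega^\bullet_K(\alpha,\beta)$ a complex. For $p\alpha<\beta'\leq\min(p\beta,p\alpha+1)$, define
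$$C^{-1}:\omega^n_K(\alpha,\beta)\longrightarrow\omega^n_K(p\alpha,\beta')/d\omega^{n-1}_K(p\alpha,\beta'),\qquad x\dlog b\longmapsto x^p\dlog b.$$
This is additive in $x$ because $p\m_{p\alpha}\subseteq\m_{\beta'}$. It respects the relations because
$$(x+y)^p\dlog(x+y)-x^p\dlog x-y^p\dlog y=\sum_{0<i<p}\frac1p\binom pi\,d(x^iy^{p-i}).$$

We have $\dlog(-1)=0$. If $a\in\OO_K\setminus\{0,1\}$, then $a\dlog a+(1-a)\dlog(1-a)=0$, and one of $a$ and $1-a$ is a unit. Hence $\dlog a\wedge\dlog(1-a)=0$, and the same follows for $a\notin\OO_K$ by inverting $a$. So for $\alpha<0$ there is a homomorphism
$$\dlog:k_n(K)\longrightarrow\omega^n_K(\alpha,\beta).$$
If $\beta\geq0$ it kills $U^\beta$, since
\begin{equation}\label{eq:dlog}
\dlog(1+x)=\frac{x}{1+x}\dlog x\qquad(x\in\m_0).
\end{equation}

\begin{remark}[Descent of identities]\label{rem:descent}
The generators and the defining relations of $k_n(K)$ and $\omega^n_K(\alpha,\beta)$ are indexed by tuples subject to polynomial equations and strict inequalities. A condition $b\neq0$ is expressed by adding a variable for $b^{-1}$. Any identity in these groups follows from finitely many relations.

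Suppose that $K$ is henselian and dense. Lemma~\ref{lem:transfer} then shows that these groups inject into their analogues over $K^\st$. More generally, suppose that an element defined over $K$ becomes, over $K^\st$, a sum of $m$ terms of prescribed shapes, with parameters subject to strict inequalities. Then it is such a sum over $K$. For instance, an element of $k_n(K)$ which lies in $U^\gamma$ over $K^\st$ lies in $U^\gamma$ over $K$.
\end{remark}

\subsection{Forms over standard fields}

\begin{definition}[Standard fields]
A valued field $M$ of mixed characteristic is \emph{standard} if it is spherically complete, its value group is $\R$, and its residue field has finite $p$-rank.
\end{definition}

Let $M$ be standard, with valuation ring $\OO$ and residue field $\kappa$. Let $t_1,\dots,t_r\in\OO^\times$ lift a $p$-basis of $\kappa$.

\begin{lemma}\label{lem:basis}
\begin{enumerate}
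\item For $x_I\in M$, one has $v(\sum_Ix_I^pt^I)=\min_Iv(x_I^p)$. Every $x\in M$ is congruent to such a sum modulo $px\OO$.
\item The $\OO/p$-module $\Omega^1_{\log}/p$ is free on $\dlog t_1,\dots,\dlog t_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the value group is divisible, every nonzero element is a unit times a $p$-th power. The first part of (1) then follows from the $p$-independence of the residues. For the second part we may assume that $x$ is a unit. Apply Lemma~\ref{lem:approx} to the additive map
$$\OO^{p^r}\longrightarrow\OO/p,\qquad(x_I)\longmapsto\sum_Ix_I^pt^I,$$
with $G_\eps$ defined by $v(x_I)\geq\eps/p$. Every leading term can be cancelled, because the residues of the $t^I$ span $\kappa$ over $\kappa^p$. So the map is surjective.

(2) By (1), the elements $\dlog t_l$ generate. Also by (1), the ring $\OO/p$ is free on the $t^I$ over its subring of $p$-th powers, so it carries the derivations $D_l=t_l\,\partial/\partial t_l$. Extend $u\mapsto D_l(u)/u$ from $\OO^\times$ to $M^\times$ by making it zero on $p$-th powers. The resulting linear form on $\OO\otimes M^\times$ sends $x\otimes x$ to $D_l(x)$, so it factors through $\Omega^1_{\log}/p$. These linear forms are dual to the $\dlog t_l$.
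\end{proof}

Every $\xi\in\omega^n_M(\alpha,\beta)$ is thus uniquely of the form $\sum_Jx_J\dlog t_J$ with $x_J\in\m_\alpha/\m_\beta$. If $\xi\neq0$, put $w(\xi)=\min_Jv(x_J)\in(\alpha,\beta]$. After choosing $\pi$ with $v(\pi^p)=w(\xi)$, we call the reduction of $\pi^{-p}\xi$ in $\Omega^n_\kappa$ the \emph{leading term} of $\xi$.

\begin{lemma}[Poincar\'e lemma]\label{lem:poincare}
The complex $\omega^\bullet_M(\alpha,\beta)$ is the direct sum of the subcomplexes $\omega^\bullet_I$ spanned by the forms $x^pt^I\dlog t_J$ with $v(x^p)>\alpha$. The function $w$ is the minimum of its values on the components. The differential vanishes on $\omega_0^\bullet$. For $I\neq0$, the complex $\omega^\bullet_I$ has a contracting homotopy which does not decrease $w$.
\end{lemma}

\begin{proof}
The decomposition follows from Lemma~\ref{lem:basis}. On $\omega^\bullet_I$ the differential is the exterior product with $\sum_lI_l\dlog t_l$. If $I_l\neq0$, a homotopy is given by $I_l^{-1}$ times the contraction with $D_l$.
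\end{proof}

\subsection{The rank of a valued field}

Let $K$ be a henselian dense valued field, and denote by $r(K)\in\mathbb N\cup\{\infty\}$ the $p$-rank of $K^{u\flat}$. When $r(K)$ is finite, the field $K^\st$ is standard.

\begin{proposition}\label{prop:rank}
If $n\leq r(K)$, then $k_n(K)$ and all the groups $\omega^n_K(\alpha,\beta)$ are nonzero. If $n>r(K)$, then $\omega^n_K(\alpha,\beta)=0$.
\end{proposition}

\begin{proof}
The second statement follows from Lemma~\ref{lem:basis} and Remark~\ref{rem:descent}.

Let $n\leq r(K)$ and $0<\eps<p^{-n}$. Choose $n$ elements of $K^*$ with $v=0$ and with $p$-independent residues. By {\L}o\'s's theorem, almost all of their components are tuples $b=(b_1,\dots,b_n)$ in $K^\times$ such that
\begin{equation}\label{eq:orth}
v\Big(\sum_Ix_I^pb^I\Big)\leq\min_Iv(x_I^pb^I)+\eps
\end{equation}
for all $x_I\in K$. Fix such a tuple. Then \eqref{eq:orth} also holds for all $x_I$ in $M=K^\st$. In $M$ we multiply the $b_j$ by $p$-th powers so that they become units. This affects neither \eqref{eq:orth} nor $\dlog b$ modulo $p$.

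We construct by induction units $u_1,\dots,u_n$ of $\OO_M$ with $p$-independent residues, such that
\begin{equation}\label{eq:triangular}
b_j=s_j+c_j^pu_j\ \text{ in }\OO_M/p,\qquad s_j\in S_{j-1},\qquad 0\leq v(c_j^p)\leq\eps.
\end{equation}
Here $S_j\subseteq\OO_M/p$ is the subring generated by the $p$-th powers and $u_1,\dots,u_j$. Let $T_j$ be the subring generated by the $p$-th powers and $b_1,\dots,b_j$. We construct at the same time $p$-th powers $g_j\in\OO_M$ such that $g_jS_j\subseteq T_j$ and $v(g_j)\leq(p^j-1)\eps$, starting from $g_0=1$.

Suppose that this is done up to $j-1$. For $s\in S_{j-1}$ we have $g_{j-1}s\in T_{j-1}$, so \eqref{eq:orth} gives
$$v(g_{j-1}(b_j-s))\leq v(g_{j-1})+\eps<1.$$
Hence $v(b_j-s)\leq\eps$. Apply Lemma~\ref{lem:approx} to the map $(x_I)\mapsto\sum x_I^pu^I$ with image $S_{j-1}$. It gives $s_j$ such that $b_j-s_j=c_j^pu_j$, where $u_j$ is a unit whose residue is $p$-independent from those of $u_1,\dots,u_{j-1}$. Since $g_{j-1}c_j^pu_j\in T_j$, we may take $g_j=g_{j-1}(g_{j-1}c_j^p)^{p-1}$. This completes the induction.

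By \eqref{eq:triangular}, we have $\dlog b=c\dlog u$ modulo $p$, where $c=\prod_jc_j^pu_j/b_j$ has valuation at most $n\eps$. Complete the residues of the $u_j$ to a $p$-basis. Adjoin to $M$ compatible $p$-power roots of lifts of the other elements of this basis, and pass to a spherically complete immediate extension. We obtain a standard field in which $u$ lifts a $p$-basis. By Lemma~\ref{lem:basis}, the form $x\dlog b$ is therefore nonzero in $\omega^n_K(\alpha,\beta)$ whenever $\alpha<v(x)\leq\beta-n\eps$. Such an $x\in K$ exists when $\eps$ is small. Taking $(\alpha,\beta)=(-1/2,1/2)$ and $x=1$ shows that $\{b\}\neq0$ in $k_n(K)$.
\end{proof}

\begin{corollary}\label{cor:finiterank}
One has $r(K)\leq\cd_p(K)$. In particular, $r(K)$ is finite if $K$ has finite transcendence degree over $\Q$.
\end{corollary}

\begin{proof}
The inequality follows from Proposition~\ref{prop:rank}. The field $K$ contains the henselisation of $\Q$ at $p$, whose $p$-cohomological dimension is $2$. So $\cd_p(K)\leq2+\operatorname{trdeg}(K/\Q)$ by \cite[II.4]{Ser}.
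\end{proof}

\section{The Bloch--Kato theorem}\label{sec:BK}

In this section we prove Theorem~\ref{thmA}. We first show that leading terms are detected by symbols, then treat standard fields, and finally descend to arbitrary fields.

\subsection{Symbols and leading terms}

For nonzero $x,y\in\m_0$, the Steinberg relation for $(1+x)/(1-xy)$ gives
\begin{equation}\label{eq:product}
\{1+x,1+y\}=\Big\{1-xy,\ \frac{x(1+y)}{1+x}\Big\}.
\end{equation}
So multiplication by $\{1+y\}$ sends $U^\gamma$ into $U^{\gamma+v(y)}$. Applying \eqref{eq:product} once more, we find
\begin{equation}\label{eq:product2}
\{1+x,1+y\}\equiv\{1-xy,x\}\pmod{U^{v(xy)}}.
\end{equation}

\begin{lemma}\label{lem:rho}
Let $\gamma$ and $\delta$ be as in Theorem~\ref{thmA}\,(2). The map $\rho$ is well defined and surjective. It kills the exact forms and the forms $((1+y)^p-1)\dlog b$ with $y\in\m_{\gamma/p}$.
\end{lemma}

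\begin{proof}
The class of $\{1+x,b\}$ modulo $U^\delta$ is additive in $x\in\m_\gamma$, because $\delta\leq2\gamma$. The symbol $\{1+x,-1\}$ lies in $U^\delta$. Indeed it is zero for odd $p$, and for $p=2$ we use \eqref{eq:product} with $y=-2$ and the inequality $\delta\leq\gamma+1$. It follows that the class of $\{1+x,b\}$ is alternating in $b$, and that $\{1+x,x\}=\{1+x,-1\}$ lies in $U^\delta$. Hence every term $x\dlog x\wedge\eta$ maps to zero. This accounts for the defining relations and for the exact forms. Finally $(1+y)^p-1$ lies in $\m_\gamma$ because $\gamma<e$, and $(1+y)^p$ is a $p$-th power.
\end{proof}

Let $M$ be a henselian valued field with value group $\R$ and residue field $\kappa$. Then $M^\times/M^{\times p}(1+\m_0)=\kappa^\times/\kappa^{\times p}$, and reduction induces an isomorphism
\begin{equation}\label{eq:residue}
k_n(M)/U^0\cong k_n(\kappa).
\end{equation}
The proof of the next lemma is the cup product argument of \cite{Kat82,BK86}. Compare also \cite{ILM26}.

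\begin{lemma}\label{lem:detect}
Let $\pi\in M$ with $\eps=v(\pi^p)\in(0,e]$. Let $a_j\in\OO_M$, and let $b_j$ be $(n-1)$-tuples of units. Put
$$\sigma=\sum_j\{1+\pi^pa_j,b_j\}\in k_n(M),\qquad\eta=\sum_j\bar a_j\dlog\bar b_j\in\Omega^{n-1}_\kappa,$$
and assume that $\sigma\in U^\eps$.
\begin{enumerate}
\item If $\eps=e$, then $\eta$ lies in the image of $C^{-1}+\bar u:\Omega^{n-1}_\kappa\to\Omega^{n-1}_\kappa/d\Omega^{n-2}_\kappa$, where $u=p\pi^{1-p}$.
\item If $\eps<e$, then $d\eta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The residue extension of $M(\zeta)/M$ is Galois of degree prime to $p$. Both conclusions descend along it, the first one by averaging. So we may assume that $\zeta\in M$.

(1) The statement is unchanged if $\pi$ is multiplied by a unit, so we may take $\pi=\lambda$ and $\bar u=-1$. We have $\sigma=0$, and we must show that $\eta$ vanishes in $H^n_p(\kappa)$. Let $M^{\mathrm{ur}}$ be the maximal unramified extension of $M$. Since $\cd_p(\kappa)\leq1$, the Hochschild--Serre spectral sequence gives an injection
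$$H^1(\kappa,k_{n-1}(M^{\mathrm{ur}}))\hookrightarrow k_n(M).$$
The equation $(1+\lambda X)^p=1+\lambda^pa_j$ reduces to $X^p-X=\bar a_j$. So the Kummer class of $1+\lambda^pa_j$ is the Artin--Schreier character $\chi_j$ of $\bar a_j$, and $\sigma$ is, up to sign, the image of $\sum_j\chi_j\cup\{b_j\}$. This class is therefore zero. Its image in $H^1(\kappa,\nu^{n-1})=H^n_p(\kappa)$, under \eqref{eq:residue} for $M^{\mathrm{ur}}$, is the class of $\pm\eta$.

(2) Let $M'$ be the henselisation of $M(z)$ for the Gauss valuation, and put $y=-z\lambda^p\pi^{-p}$. Then $v(y)=e-\eps>0$, so $\sigma\cdot\{1+y\}$ lies in $U^e=0$. By \eqref{eq:product2}, this product is $\pm\sum\{1+\lambda^pza_j,a_j,b_j\}$, where the sum runs over the $j$ such that $a_j$ is a unit. By (1) for $M'$, the form $z\,d\eta$ vanishes in $H^{n+1}_p(\kappa(z))$.

Write $z\,d\eta=(C^{-1}-1)\theta$ modulo exact forms. Expand $\theta$ in $\kappa((z^{-1}))$, and let $\theta_i\in z^i(\Omega^n_\kappa\oplus\dlog z\wedge\Omega^{n-1}_\kappa)$ be its component of degree $i$. For $m\geq0$, the form $C^{-1}\theta_{p^m}-\theta_{p^{m+1}}$ is exact. The map $C^{-1}$ is injective modulo exact forms, and $\theta_{p^m}=0$ for large $m$. By descending induction, $\theta_1=0$. The component of degree one now shows that $z\,d\eta$ is exact, and in particular closed. So $dz\wedge d\eta=0$, and $d\eta=0$.
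\end{proof}

\subsection{The case of standard fields}

Let $M$ be a standard field with residue field $\kappa$, and let $t_1,\dots,t_r$ lift a $p$-basis of $\kappa$. For $\gamma$ and $\delta$ as in Theorem~\ref{thmA}\,(2), consider the group
$$G=\omega^{n-2}_M(\gamma,\delta)\times\prod_{|J|=n-1}(1+\m_{\gamma/p})$$
and the map
$$\Theta:G\longrightarrow\omega^{n-1}_M(\gamma,\delta),\qquad(\theta,(1+y_J))\longmapsto d\theta+\sum_J((1+y_J)^p-1)\dlog t_J.$$
It is a homomorphism because $\delta\leq2\gamma$.

\begin{proposition}\label{prop:standard}
The kernel of $\rho:\omega^{n-1}_M(\gamma,\delta)\to U^\gamma/U^\delta$ is $\Theta(G)$. If moreover $\zeta\in M$, $\Omega^n_\kappa=0$ and $H^n_p(\kappa)=0$, then $\Theta$ is surjective.
\end{proposition}

\begin{proof}
Let $G_\eps\subseteq G$ be defined by $w(\theta)\geq\eps$ and $v(y_J)\geq\max(\eps/p,\eps-1)$. Then $w(\Theta(G_\eps))\geq\eps$. Chains of cosets have nonempty intersection because $M$ is spherically complete.

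Let $\eps\in(\gamma,\delta]$, and choose $\pi$ with $v(\pi^p)=\eps$. The following forms in $\Omega^{n-1}_\kappa$ are reductions of $\pi^{-p}\Theta(g)$ with $g\in G_\eps$.
\begin{itemize}
\item If $\eps<e$, all the forms $d\bar\theta+\sum_J\bar y_J^p\dlog\bar t_J$. These are the closed forms, by the Cartier isomorphism for $\kappa$.
\item If $\eps=e$, all the forms $d\bar\theta+\sum_J(\bar y_J^p+\bar u\bar y_J)\dlog\bar t_J$, where $u=p\pi^{1-p}$. These are the forms which lie in the image of $C^{-1}+\bar u$.
\item If $\eps>e$, all forms, since $py$ is then the leading term of $(1+y)^p-1$ for $v(y)=\eps-1$.
\end{itemize}
By Lemma~\ref{lem:approx}, a nonzero class in the cokernel of $\Theta$ has a representative $\xi=\sum_Jx_J\dlog t_J$ whose leading term is not in this list, for $\eps=w(\xi)$. Under the additional hypotheses no such leading term exists, which proves the second statement. In general $\eps\leq e$, and Lemma~\ref{lem:detect} shows that $\sum_J\{1+x_J,t_J\}$ does not lie in $U^\eps$. Since $U^\delta\subseteq U^\eps$, we have $\rho(\xi)\neq0$. With Lemma~\ref{lem:rho}, this proves the first statement.
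\end{proof}

\begin{proposition}\label{prop:standard2}
The sequence of Theorem~\ref{thmA}\,(1) is exact for $M$.
\end{proposition}

\begin{proof}
It is clearly a complex. Note that $\gamma<1$. If $0<\eps<\gamma$ and $\delta=\min(2\eps,\gamma)$, then \eqref{eq:dlog} gives
\begin{equation}\label{eq:dlogrho}
\dlog\rho(\xi)=d\xi\quad\text{in }\omega^n_M(\eps,\delta)\subseteq\omega^n_M(\alpha,\delta),\qquad\text{for }\xi\in\omega^{n-1}_M(\eps,\delta).
\end{equation}

Let $\sigma\in k_n(M)$ with $\dlog\sigma=0$. By \eqref{eq:residue} and the Bloch--Gabber--Kato theorem, $\sigma$ lies in $U^0$, and hence in $U^\eps$ for some $\eps>0$. If $\eps<\gamma$, write $\sigma=\rho(\xi)$ modulo $U^\delta$. Then $d\xi=0$ by \eqref{eq:dlogrho}. By Lemma~\ref{lem:poincare}, the form $\xi$ is the sum of an exact form and of forms $y^p\dlog t_J$. Since $\delta<1$, we have $y^p\equiv(1+y)^p-1$ modulo $\m_\delta$. So $\sigma\in U^\delta$ by Lemma~\ref{lem:rho}. After finitely many such steps, $\sigma\in U^\gamma$.

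Now let $\eta=\sum_Jx_J\dlog t_J$ be a nonzero element of the kernel of $1-C^{-1}$. This means that
$$\eta-\sum_Jx_J^p\dlog t_J$$
is exact. If $w(\eta)<0$, the component of this form in $\omega^n_0$ is nonzero, which contradicts Lemma~\ref{lem:poincare}. If $w(\eta)=0$, the reduction of $\eta$ lies in $\nu^n(\kappa)$. Subtracting an element of $\dlog k_n(M)$, we may then assume that $w(\eta)>0$.

If $\eta$ is still nonzero, put $\eps=\frac34w(\eta)$ and $\delta=\min(2\eps,\gamma)$. The $x_J^p$ lie in $\m_\delta$. By Lemma~\ref{lem:poincare}, we have $\eta\equiv d\xi$ modulo $\m_\delta$ for some $\xi\in\omega^{n-1}_M(\eps,\delta)$. By \eqref{eq:dlogrho}, subtracting an element of $\dlog k_n(M)$ either kills $\eta$ or multiplies $w(\eta)$ by more than $3/2$. So we reach $\eta=0$ in finitely many steps.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:BK}
Both statements of Theorem~\ref{thmA} hold for every henselian dense valued field $K$ of mixed characteristic.
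\end{theorem}

\begin{proof}
We first show that the theorem for $K^\st$ implies the theorem for $K$. Three assertions have to be descended.
\begin{itemize}
\item An element of $k_n(K)$ killed by $\dlog$ is a sum of symbols $\{1+x,b\}$ with $x\in\m_\gamma$.
\item A form killed by $1-C^{-1}$ is a sum of forms $\dlog b$.
\item A form killed by $\rho$ is a sum of forms $d(x\dlog b')$ and $((1+y)^p-1)\dlog b$, with $x\in\m_\gamma$ and $y\in\m_{\gamma/p}$.
\end{itemize}
In each case the hypothesis passes from $K$ to $K^\st$, and the conclusion descends by Remark~\ref{rem:descent}.

If $K$ has finite transcendence degree over $\Q$, then $K^\st$ is standard by Corollary~\ref{cor:finiterank}. The theorem for $K$ then follows from Propositions~\ref{prop:standard} and~\ref{prop:standard2}.

Next, a henselian field with value group $\R$ is the filtered union of its relatively algebraically closed subfields of finite transcendence degree which contain an element of irrational valuation. These subfields are henselian and dense. All the groups in the statement commute with filtered unions, so the theorem holds for such a field. In particular it holds for $K^\st$, for arbitrary $K$, and therefore for $K$.
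\end{proof}

\begin{corollary}\label{cor:length}
Assume that $r=r(K)$ is finite. Every element of $U^0\subseteq k_n(K)$ is a sum of $\binom r{n-1}$ symbols. Every element of $k_{r+1}(K)$ is a symbol, and $k_n(K)=0$ for $n>r+1$.
\end{corollary}

\begin{proof}
In the standard field $K^\st$, each group $U^\gamma/U^\delta$ as above consists of the classes $\sum_J\{1+x_J,t_J\}$. Any $\gamma>0$ is joined to $e$ by finitely many such intervals. By multilinearity, every element of $U^0$ is thus of the form $\sum_J\{1+x_J,t_J\}$. The number of symbols descends to $K$ by Remark~\ref{rem:descent}. For $n>r$ we have $k_n(K)=U^0$, by Theorem~\ref{thm:BK} and Proposition~\ref{prop:rank}.
\end{proof}

\section{Cohomological dimension}\label{sec:cd}

In this section we prove Theorems~\ref{thmB} and~\ref{thmC}. The upper bound on $\cd_p(K)$ comes from the embedding of $K$ in $K^\st$. The lower bound requires more, since a sequence of trivial symbols may a priori define a nontrivial symbol in an ultraproduct. We use Proposition~\ref{prop:standard} to express the vanishing of a symbol of top degree by a system in a bounded number of unknowns.

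\subsection{The dimension formula}

\begin{theorem}\label{thm:cd}
Let $K$ be a henselian dense valued field of mixed characteristic. Then $\cd_p(K)=\dim_p(K^{u\flat})$.
\end{theorem}

The $p$-dimension of a field of $p$-rank $r$ is $r$ or $r+1$. So the last statement of Theorem~\ref{thmB} follows from this theorem and Proposition~\ref{prop:rank}.

\begin{proof}
Put $r=r(K)$ and $s=\dim_p(K^{u\flat})$. We have $\cd_p(K)\geq r$ by Corollary~\ref{cor:finiterank}, so we may assume that $r$ is finite. By Lemma~\ref{lem:finite}, the field $K'^\st$ is then standard, with residue field of $p$-rank $r$, for every finite extension $K'$ of $K$.

We first prove that $\cd_p(K)\leq s$. By passing to a $p$-Sylow subgroup \cite[I.3--4]{Ser}, it suffices to show that $k_{s+1}(K')=0$ for all finite extensions $K'$ containing $\zeta$. This group injects into $k_{s+1}(M)$, where $M=K'^\st$. The residue field $\kappa$ of $M$ satisfies $\Omega^{s+1}_\kappa=0$ and $H^{s+1}_p(\kappa)=0$. So $k_{s+1}(M)=U^0=\bigcup_{\gamma>0}U^\gamma$ by \eqref{eq:residue}. By the second statement of Proposition~\ref{prop:standard}, we have $U^\gamma=U^e=0$ for all $\gamma>0$.

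It remains to prove that $\cd_p(K)\geq r+1$ when $s=r+1$. By Lemma~\ref{lem:finite}, there are finite extensions $K_i/K$ of bounded degree such that the residue field $\kappa$ of $\st(K_i)$ has $H^{r+1}_p(\kappa)\neq0$. Adjoining $\zeta$ replaces $\kappa$ by an extension of degree less than $p$, which preserves this property. So we may assume that $\zeta\in K_i$. Choose elements $a,b_1,\dots,b_r$ of the ultraproduct of the $K_i$, with $v=0$, such that $\bar a\dlog\bar b$ is nonzero in $H^{r+1}_p(\kappa)$. We claim that
$$\sigma_i=\{1+\lambda^pa_i,b_{1,i},\dots,b_{r,i}\}\in k_{r+1}(K_i)$$
is nonzero for almost all $i$. This will finish the proof. Suppose on the contrary that $\sigma_i=0$ for almost all $i$.

Put $c=1/(2p)$. For $0<\eps<c$, consider the following system $\Sigma_\eps$ in the unknowns $t_l$, $x_{jI}$, $z_I$ and $y$, where $1\leq j,l\leq r$:
\begin{gather*}
t_l,\ t_l^{-1},\ x_{jI},\ z_I,\ y\in\m_{-\eps},\qquad b_j-\sum_Ix_{jI}^pt^I\in\m_c,\\
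\frac{a\Delta}{b_1\cdots b_r}-(y^p-y)-\sum_{I\neq0}z_I^pt^I\in\m_c,\qquad\text{where }\Delta=\det\Big(\sum_II_l\,x_{jI}^pt^I\Big)_{j,l}.
\end{gather*}
We show that, for almost all $i$, it has a solution in $K_i$ when $a$ and $b$ are replaced by their $i$-th components. We drop the index $i$ from these components, and may assume that their valuations lie in $(-\eps,\eps)$.

By Lemma~\ref{lem:transfer}, it suffices to find a solution in the standard field $M=K_i^\st$. Let $t$ lift a $p$-basis of its residue field. By Lemma~\ref{lem:basis}, we can write $b_j\equiv\sum_Ix_{jI}^pt^I$ modulo $pb_j\OO_M$, with $v(x_{jI}^p)\geq v(b_j)$. Then $\dlog b=\Delta(b_1\cdots b_r)^{-1}\dlog t$ modulo $p$. Since $\sigma_i=0$, the form $\lambda^pa\dlog b\in\omega^r_M(e-\eps,e+c)$ is killed by $\rho$. By Proposition~\ref{prop:standard} and Lemma~\ref{lem:poincare}, there are $y,z_I\in\m_{-\eps/p}$ such that
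$$\frac{\lambda^pa\Delta}{b_1\cdots b_r}\equiv(1+\lambda y)^p-1+\sum_{I\neq0}(\lambda z_I)^pt^I\pmod{\m_{e+c}}.$$
Moreover $\lambda^{-p}((1+\lambda y)^p-1)\equiv y^p-y$ modulo $\lambda\m_{-\eps}$, which is contained in $\m_c$. This gives the desired solution.

By saturation, the systems $\Sigma_\eps$ have a common solution in the ultraproduct of the $K_i$. All its coordinates satisfy $v\geq0$, and $v(t_l)=0$. Since $c$ does not depend on $\eps$, the congruences become equalities in $\kappa$. So in $\Omega^r_\kappa$ we have
$$\bar a\dlog\bar b=\Big(\bar y^p-\bar y+\sum_{I\neq0}\bar z_I^p\bar t^I\Big)\dlog\bar t.$$
The terms with $I\neq0$ are exact. Hence $\bar a\dlog\bar b$ vanishes in $H^{r+1}_p(\kappa)$, which is a contradiction.
\end{proof}

\begin{remark}[Higher rank]\label{rem:rank}
Let $V$ be a henselian valuation ring of mixed characteristic and arbitrary rank, with fraction field $K$, and put $\mathfrak p=\bigcap_mp^mV$. The residue field $K_0$ of $V_{\mathfrak p}$ has characteristic zero. It is henselian for the rank one valuation ring obtained by localising $V/\mathfrak p$ at the radical of $p$. If $\Gamma_{\mathfrak p}$ is the value group of $V_{\mathfrak p}$, tame ramification theory gives
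$$\cd_p(K)=\cd_p(K_0)+\dim_{\F_p}(\Gamma_{\mathfrak p}/p\Gamma_{\mathfrak p}).$$
The first term is given by Kato's theorem if $K_0$ is discrete, and by Theorem~\ref{thm:cd} otherwise.
\end{remark}

\begin{example}\label{ex:immediate}
The two sides of \eqref{eq:ILM} can be arbitrarily far apart. Let $C$ be an algebraic closure of $\Q$ with a $p$-adic valuation, and let $\m_C$ be the maximal ideal of $\OO_C$. Enumerate the nonzero elements $f_0,f_1,\dots$ of $C[x_1,\dots,x_d]$, with $f_0=x_1\cdots x_d$. Choose nonzero $c_m\in\m_C$ with $\sum_mv(c_m)<1/(2d)$.

Define coordinates by $x^{(0)}=x$ and $x^{(m)}=a_m+c_mx^{(m+1)}$. Here $a_m\in\OO_C^d$ is a point at which $f_m$, as a polynomial in $x^{(m)}$, attains its Gauss norm. In $A=\bigcup_m\OO_C[x^{(m)}]$, every nonzero element is a constant times an element of $1+\m_CA$. So the localisation of $A$ at $\m_CA$ is a valuation ring, immediate over $\OO_C$. Let $K$ be the fraction field of its henselisation. Its value group is $\Q$ and its residue field is $\overline\F_p$.

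Choose $c\in C$ with $v(c)=1/(2d)$. The derivations $D_l=c\,\partial/\partial x_l$ preserve $\OO_K$ and kill $C$. So $\{b\}\mapsto\det(D_l(b_j)/b_j)$ is a homomorphism $k_d(K)\to\OO_K/p$, and it is nonzero on $\{x_1,\dots,x_d\}$. As $K$ has transcendence degree $d$ over $C$, we conclude that $\cd_p(K)=d$. The right side of \eqref{eq:ILM} is zero.
\end{example}

\subsection{Comparison with fields of characteristic $p$}

\begin{theorem}\label{thm:tilt}
Let $F$ be a complete dense valued field of characteristic $p$. Then $\dim_p(F)=\dim_p(F^{u\flat})$.
\end{theorem}

An isomorphism $\OO_K/\varpi\cong\OO_F/\varpi'$ induces an isomorphism $K^{u\flat}\cong F^{u\flat}$. So Theorem~\ref{thmC} follows from Theorems~\ref{thm:cd} and~\ref{thm:tilt}.

\begin{proof}
Let $F_i/F$ be finite extensions of bounded degree, $L$ their ultraproduct, and $\kappa$ the residue field of $\st(F_i)$. Let $t_1,\dots,t_r\in L$ have $v=0$ and $p$-independent residues. They are then $p$-independent in $L$.

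We claim that if their residues form a $p$-basis of $\kappa$, then they form a $p$-basis of $L$. Otherwise $E_i=F_i^p(t_{1,i},\dots,t_{r,i})$ is a proper subspace of $F_i$ for almost all $i$. It is closed, being of finite dimension over the complete field $F_i^p$. By Riesz's lemma and density, there are $x_i\in F_i$ with $v(x_i)\to0$ and $\sup_{y\in E_i}v(x_i-y)\to0$. The residue of $(x_i)$ does not lie in $\kappa^p(\bar t_1,\dots,\bar t_r)$, which is a contradiction.

So $F$ and $F^{u\flat}$ have the same $p$-rank $r$, which we may assume to be finite. For a field with a $p$-basis $t$, put $\theta(\sum_Ix_I^pt^I)=x_0$. The Cartier operator on $\Omega^r$ sends $x\dlog t$ to $\theta(x)\dlog t$. Hence $H^{r+1}_p$ vanishes if and only if $1-\theta$ is surjective.

Suppose that $H^{r+1}_p(F_i)=0$ for all $i$. Then $1-\theta$ is surjective on $L$, by {\L}o\'s's theorem. For the valuation ring $\{v\geq0\}$ of $L$, the $t^I$ form an orthonormal basis over $L^p$. So $x$ is integral whenever $x-\theta(x)$ is, and $1-\theta$ is surjective on $\kappa$. By Lemma~\ref{lem:finite}, this proves that $\dim_p(F^{u\flat})\leq\dim_p(F)$.

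Conversely, suppose that the sequence $F_i=F'$ is constant and that $H^{r+1}_p(\kappa)=0$. By Lemma~\ref{lem:approx}, the map $1-\theta$ is surjective on $F'^\st/\m_0$. Indeed, it preserves leading terms of negative valuation, and it is surjective on $\kappa$. A form $f\dlog b\in\Omega^r_{F'}$ equals $a\dlog t$ over $L$. We have $v(a)\geq v(f)$, because the logarithmic derivatives with respect to $t$ are integral. So $a=x-\theta(x)+a'$ for some $x,a'\in L$ with $v(a')>0$. For almost all $i$, the $i$-th components satisfy the same relations in $F'$. Since $F'$ is complete,
$$a_i'=(1-\theta)\Big(-\sum_{m\geq1}(a_i')^{p^m}\Big).$$
Hence $1-C$ is surjective on $\Omega^r_{F'}$, and $H^{r+1}_p(F')=0$. This proves that $\dim_p(F)\leq\dim_p(F^{u\flat})$.
\end{proof}

\end{document}
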